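\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\d{{\rm d}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Sc{{\mathcal S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Phase Retrieval from Two Spectrograms on a Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A single spectrogram, sampled on a lattice, never determines all square integrable functions up to a constant phase. Four spectrograms are known to do so in dimension one. We prove that two are enough, in every dimension. For each lattice in $\R^{2d}$ of covolume at most $3840^{-d}$ we construct two Schwartz windows that generate a Gabor frame and whose sampled spectrograms determine every function in $L^2(\R^d)$ up to a constant phase. For an arbitrary lattice, we obtain the least number of windows up to a factor that depends only on the dimension.
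\end{abstract}

\maketitle

\section{Introduction}

Detectors in optics record intensities, and the phase of a wave has to be inferred from them. A standard model for such measurements is the spectrogram of a function $f\in L^2(\R^d)$ with respect to a window $g$,
\[
S_gf(z)=|\langle f,T_zg\rangle|^2,\qquad
T_zg(x)=\e^{2\pi\i p\cdot(x-q/2)}g(x-q),\qquad z=(q,p)\in\R^{2d}.
\]
We write $f\sim h$ if $h=cf$ for a constant $c$ with $|c|=1$. Equivalent functions have the same spectrogram. For a Gaussian window the converse is also true, provided that the spectrogram is known on the whole phase space.

The situation changes if it is known only on a lattice $\Lambda\subset\R^{2d}$. For a centered Gaussian $g$, the superpositions
\[
f_\pm=g\pm\i\,T_\mu g
\]
have spectrograms that differ by an oscillating interference term, and $\mu\ne0$ can be chosen so that this term vanishes on all of $\Lambda$. Such examples are due to Alaifari and Wellershoff~\cite{AW}. Grohs and Liehr showed that no other window does better \cite{GL22,GL23}.

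One remedy is to use several windows. Grohs, Liehr and Rathmair \cite{GLR} proved for $d=1$ that four linear combinations of the first two Hermite functions determine all of $L^2(\R)$ from the samples on any lattice of density at least four. This leaves open the cases of two and three windows. Two windows have been shown to suffice for signals without long gaps in their support \cite{CLSZ}. For compactly supported windows a restriction of this kind is unavoidable, since they cannot distinguish $f_1+f_2$ from $f_1-f_2$ when the supports of $f_1$ and $f_2$ are far apart. To our knowledge, four has remained the best bound for the whole space $L^2(\R)$.

We show that the minimal number is two. For every $d\ge1$ and every lattice $\Lambda\subset\R^{2d}$ of covolume $|\Lambda|\le 3840^{-d}$ there are $g_1,g_2\in\Sc(\R^d)$ such that
\[
S_{g_1}f=S_{g_1}h\quad\text{and}\quad S_{g_2}f=S_{g_2}h\quad\text{on }\Lambda
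\qquad\Longrightarrow\qquad f\sim h
\]
for all $f,h\in L^2(\R^d)$; see Theorem~\ref{thm:main}. Nothing is assumed about the shape or the arithmetic of the lattice. For an arbitrary lattice, the least number $N(\Lambda)$ of Schwartz windows with this property satisfies
\begin{equation}\label{eq:count}
\max\{2,\;2\lceil|\Lambda|\rceil-1\}\;\le\; N(\Lambda)\;\le\;2\lceil 3840^d\,|\Lambda|\rceil;
\end{equation}
see Corollary~\ref{cor:count}. In particular, two windows cannot work without some condition on the covolume.

The construction starts from two weighted sums of the same three bumps. Sampling in frequency folds the correlations between the three windowed pieces of the signal onto a circle. We place the bumps so that these correlations cover the circle, while at most two of them overlap away from the origin. Weighted differences of the two sampled spectrograms then separate them, and we recover all relative phases up to a fixed distance. A filter that commutes with the lattice shifts carries this information across gaps of any length.

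\subsection{Outline}
In \S\ref{sec:spec} we fix the terminology and recall why one window fails. The compactly supported windows are built and analyzed in \S\ref{sec:local}. The filter is added in \S\ref{sec:plane}, which settles the one-dimensional problem for vector-valued signals. In \S\ref{sec:general} we deduce the result for all dimensions.

\section{Spectrograms on lattices}\label{sec:spec}

All lattices have full rank. Inner products are linear in the first argument, and $\widehat u(\omega)=\int u(t)\e^{-2\pi\i\omega t}\,\d t$. The unitary operators $T_z$ satisfy
\begin{equation}\label{eq:weyl}
T_zT_{z'}=\e^{-\pi\i\Omega(z,z')}T_{z+z'},\qquad \Omega(z,z')=q\cdot p'-p\cdot q'.
\end{equation}
We let them act componentwise on $L^2(\R^d;\C^J)$, so that $S_gf$ is also defined for vector-valued $f$ and $g$.

\begin{definition}
The windows $g_1,\ldots,g_K\in\Sc(\R^d;\C^J)$ \emph{retrieve phase} on $\Lambda$ if any $f,h\in L^2(\R^d;\C^J)$ with $S_{g_i}f=S_{g_i}h$ on $\Lambda$ for all $i$ satisfy $f\sim h$. They are \emph{admissible} for $\Lambda$ if, in addition, there is $a>0$ with
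\begin{equation}\label{eq:frame}
\sum_{i=1}^K\sum_{\lambda\in\Lambda}S_{g_i}f(\lambda)\ge a\|f\|^2,\qquad f\in L^2(\R^d;\C^J).
\end{equation}
\end{definition}

The corresponding upper bound holds for all Schwartz windows and all lattices, so admissible windows generate a Gabor frame.

\subsection{Changing the lattice}
For each linear symplectic map $M$ there is a unitary operator $U$ that maps $\Sc(\R^d)$ onto itself and satisfies $UT_zU^{-1}=T_{Mz}$; see \cite[Chapter~4]{F}. It takes admissible windows for $\Lambda$ to admissible windows for $M\Lambda$. We may therefore choose symplectic coordinates freely. We can also trade density for windows.

\begin{lemma}\label{lem:sub}
Let $r$ be a positive integer. If all lattices in $\R^{2d}$ of covolume $|\Lambda|/r$ have two admissible windows, then $\Lambda$ has $2r$ admissible windows.
\end{lemma}

\begin{proof}
Dividing one basis vector of $\Lambda$ by $r$ gives a lattice that contains $\Lambda$ with index $r$. Let $g_1,g_2$ be admissible for it. By \eqref{eq:weyl}, the windows $T_\nu g_1,T_\nu g_2$, with $\nu$ running through coset representatives, produce the same samples on $\Lambda$.
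\end{proof}

\subsection{One window}
The following obstruction goes back to \cite{GL22,GL23}. We include a proof that covers all lattices.

\begin{proposition}\label{prop:one}
For every lattice $\Lambda\subset\R^{2d}$ and every $g\in L^2(\R^d)$ there are $f_+\not\sim f_-$ with $S_gf_+=S_gf_-$ on $\Lambda$.
\end{proposition}

\begin{proof}
We may assume $g\neq0$. Let $Rg(x)=g(-x)$, choose $\mu\ne0$ with $\Omega(\Lambda,\mu)\subset\Z$, and set $f_\pm=Rg\pm\i T_\mu Rg$. Then
\[
\langle f_\pm,T_\lambda g\rangle=\langle T_{-\lambda}Rg,g\rangle\pm\i\,\e^{\pi\i\Omega(\lambda,\mu)}\langle T_{\mu-\lambda}Rg,g\rangle.
\]
Both inner products on the right are real, because every $T_zR$ is self-adjoint. For $\lambda\in\Lambda$ the two values are therefore complex conjugates. Since $T_\mu$ has no eigenvectors, $Rg$ and $T_\mu Rg$ are linearly independent, and $f_+\not\sim f_-$.
\end{proof}

\section{Two compactly supported windows}\label{sec:local}

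Throughout this section the signals belong to $L^2(\R;\C^n)$. We fix an integer $m\ge12n$ and a real number $L\ge20$, and sample on the lattice
\[
\Gamma=X\times\tfrac1L\Z,\qquad X=\tfrac1m\Z.
\]

\subsection{Phases from derivatives}
We need two elementary facts. The first rests on the classical observation that the moduli of an entire function and of its derivative on $\R$ determine it up to conjugation and a constant; compare \cite{M}.

\begin{lemma}\label{lem:compact}
Let $u,v\in L^2(\R)$ be supported in $[0,2]$. If $|\widehat u|=|\widehat v|$ and $|\widehat{tu}|=|\widehat{tv}|$ on $\R$, then $u\sim v$.
\end{lemma}

\begin{proof}
We may assume $u\ne0$. On an interval without zeros of $\widehat u$ we write $\widehat u=\rho\,\e^{\i\theta}$ and $\widehat v=\rho\,\e^{\i\vartheta}$ with real analytic $\rho>0$, $\theta$, $\vartheta$. The second assumption says
\[
(\rho')^2+\rho^2(\theta')^2=(\rho')^2+\rho^2(\vartheta')^2,
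\]
so that $\vartheta'=\pm\theta'$ with a fixed sign. By analytic continuation, $v(t)=cu(t)$ or $v(t)=c\,\overline{u(-t)}$ with $|c|=1$. The supports exclude the second case.
\end{proof}

The second fact allows us to encode a vector in a scalar polynomial. For $y\in\C^n$ we set
\[
p_y(s)=\sum_{j=1}^n y_js^{j-1},\qquad P_y(s)=p_y(s)+\i s^{2n}p_y'(s).
\]
The polynomial $P_y$ depends linearly on $y$, has degree at most $3n-2$, and is nonzero for $y\ne0$.

\begin{lemma}\label{lem:poly}
If $|P_y|=|P_{\tilde y}|$ at more than $6n-4$ real points, then $y\sim\tilde y$.
\end{lemma}

\begin{proof}
For real $s$,
\[
|P_y|^2=|p_y|^2-2s^{2n}\Im(p_y'\overline{p_y})+s^{4n}|p_y'|^2
\]
is a polynomial of degree at most $6n-4$, so the given values determine it. Its three summands have no monomial in common. Hence $|p_y|^2$ and $\Im(p_y'\overline{p_y})$ are determined, and so is $\Re(p_y'\overline{p_y})=\frac12(|p_y|^2)'$. Unless $y=\tilde y=0$, the polynomials $p_y$ and $p_{\tilde y}$ thus have the same modulus and the same logarithmic derivative.
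\end{proof}

\subsection{The windows}
Choose smooth functions $b_1$ and $b_3$ that are positive on $(0,2)$ and $(0,3)$, respectively, and vanish elsewhere. Put $b_2(s)=s\,b_1(s)$. Let $e(s)\in\C^n$ be the vector of polynomials for which $\langle y,e(s)\rangle=P_y(s)$ for all $y\in\C^n$ and $s\in\R$.

\begin{definition}\label{def:w}
With the offsets $(o_1,o_2,o_3)=(0,4,9)$ and the weights $(\alpha_1,\alpha_2,\alpha_3)=(1,2,3\i)$ we define $w_1,w_2\in C_c^\infty(\R;\C^n)$ by
\[
w_1(s)=\sum_{j=1}^3 (b_je)(s-o_j),\qquad
w_2(s)=\sum_{j=1}^3\overline{\alpha_j}\,(b_je)(s-o_j).
\]
\end{definition}

The three summands live on the intervals
\[
I_1=(0,2),\qquad I_2=(4,6),\qquad I_3=(9,12).
\]
For $F,H\in L^2(\R;\C^n)$ and $x\in X$ we introduce the scalar pieces
\[
u_{j,x}(t)=b_j(t-x)P_{F(t)}(t-x),\qquad v_{j,x}(t)=b_j(t-x)P_{H(t)}(t-x).
\]
When $x$ is fixed, we abbreviate $u_j=u_{j,x+o_j}$ and $v_j=v_{j,x+o_j}$. These functions vanish outside $x+I_j$, and
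\begin{equation}\label{eq:samples}
S_{w_1}F(x,\omega)=\Big|\sum_{j=1}^3\widehat{u_j}(\omega)\Big|^2,\qquad
S_{w_2}F(x,\omega)=\Big|\sum_{j=1}^3\alpha_j\widehat{u_j}(\omega)\Big|^2.
\end{equation}

The lower frame bound follows as for the painless expansions of \cite{DGM}. Since $u_1,u_2,u_3$ have disjoint supports in an interval shorter than $L$, Parseval's identity gives
\begin{equation}\label{eq:painless}
\sum_{\lambda\in\Gamma}S_{w_1}F(\lambda)\ge L\int_\R\sum_{x\in X}b_1(t-x)^2\,|P_{F(t)}(t-x)|^2\,\d t\ge a\|F\|^2
\end{equation}
for some $a>0$. Indeed, the inner sum is a positive definite quadratic form in $F(t)$, whose coefficients are continuous and periodic in $t$.

\subsection{Separation of the pieces}
Separating cross terms by their supports is the principle of off-axis holography, and it also underlies phase retrieval for disconnected supports \cite{CF}. Here the supports overlap, and the second window makes up for this.

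\begin{proposition}\label{prop:separate}
Suppose that $S_{w_i}F=S_{w_i}H$ on $\Gamma$ for $i=1,2$. Then, for every $x\in X$,
\begin{equation}\label{eq:gram}
\widehat{u_j}\,\overline{\widehat{u_k}}=\widehat{v_j}\,\overline{\widehat{v_k}}\quad\text{on }\R,\qquad j,k=1,2,3.
\end{equation}
\end{proposition}

\begin{proof}
The continuous function
\[
D_{jk}(s)=\int_\R\big(u_j(t+s)\overline{u_k(t)}-v_j(t+s)\overline{v_k(t)}\big)\,\d t
\]
vanishes outside the open interval $I_j-I_k$, and its Fourier transform is the difference of the two sides of \eqref{eq:gram}. Up to the factor $L$, the values of a Fourier transform on $\frac1L\Z$ are the Fourier coefficients of the $L$-periodization. By \eqref{eq:samples}, the assumption therefore means that
\begin{equation}\label{eq:system}
\sum_{j,k}\sum_{l\in\Z}D_{jk}(s-lL)=0,\qquad
\sum_{j,k}\alpha_j\overline{\alpha_k}\sum_{l\in\Z}D_{jk}(s-lL)=0
\end{equation}
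for all $s\in\R$. The intervals $I_j-I_k+lL$ that meet $[2,L-2]$ are the following ones:
\[
\begin{array}{c|c|c}
(j,k)&\text{interval}&\alpha_j\overline{\alpha_k}\\\hline
(3,3)&(-3,\,3)&9\\
(2,1)&(2,\,6)&2\\
(3,2)&(3,\,8)&6\i\\
(3,1)&(7,\,12)&3\i\\
(1,3)&(L-12,\,L-7)&-3\i\\
(2,3)&(L-8,\,L-3)&-6\i\\
(1,2)&(L-6,\,L-2)&2\\
(3,3)&(L-3,\,L+3)&9
\end{array}
\]
Since $L\ge20$, only intervals in adjacent rows can intersect, and adjacent rows carry different weights. At each $s\in[2,L-2]$ the equations \eqref{eq:system} thus involve at most two terms and force both to vanish. The six intervals with $j\ne k$ lie inside $[2,L-2]$, so $D_{jk}=0$ for $j\neq k$.

The remaining functions vanish outside $(-3,3)$, and \eqref{eq:system} reduces to
\[
D_{11}+D_{22}+D_{33}=0,\qquad D_{11}+4D_{22}+9D_{33}=0.
\]
For each $\omega\in\R$, the $3\times3$ matrix $(\widehat{D_{jk}}(\omega))_{j,k}$ is diagonal. It is also a difference of two matrices of rank at most one, so one of its diagonal entries is zero. The last two equations then show that the other two entries are zero as well.
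\end{proof}

\subsection{Relative phases at bounded distance}
We now pass from the pieces to the signal. We regard $F(t)$ as a column vector and denote its conjugate transpose by $F(t)^*$.

\begin{proposition}\label{prop:local}
Suppose that $S_{w_i}F=S_{w_i}H$ on $\Gamma$ for $i=1,2$. Then there is a null set $Z\subset\R$ such that
\[
H(t')H(t)^*=F(t')F(t)^*\qquad\text{for all }t,t'\notin Z\text{ with }|t-t'|\le11.
\]
\end{proposition}

\begin{proof}
The offsets belong to $X$, so \eqref{eq:gram} gives $|\widehat{u_{j,x}}|=|\widehat{v_{j,x}}|$ for all $j$ and all $x\in X$. We have $u_{2,x}=(t-x)u_{1,x}$, and likewise for $v$. By Lemma~\ref{lem:compact} there are unimodular constants $c_x$ with
\begin{equation}\label{eq:cx}
v_{1,x}=c_xu_{1,x},\qquad v_{2,x}=c_xu_{2,x},\qquad x\in X.
\end{equation}

Let $u_x^-$ and $u_x^+$ be the restrictions of $u_{3,x}$ to $(x,x+\frac32)$ and $(x+\frac32,x+3)$. Since $X$ is countable, there is a null set $Z$ with two properties. First, any of the functions $u_{j,x}$, $v_{j,x}$, $u_x^\pm$ that is zero in $L^2$ vanishes everywhere off $Z$. Second, any identity $v_{j,x}=c\,u_{j,x}$ with constant $c$ that holds in $L^2$ holds everywhere off $Z$.

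For $t\notin Z$, the identity \eqref{eq:cx} shows that $|P_{H(t)}|=|P_{F(t)}|$ at the points of $(t-X)\cap(0,2)$, of which there are at least $2m-1$. By Lemma~\ref{lem:poly},
\[
H(t)=c(t)F(t),\qquad |c(t)|=1.
\]
Set $E=\{t\notin Z: F(t)\ne0\}$. It remains to prove $c(t)=c(t')$ for $t,t'\in E$ with $0\le t'-t\le11$.

We use the following count in each of three cases. An open interval of length at least $\frac12$ contains at least $6n-1$ points of $X$. It therefore contains a point $x\in X$ at which two given nonzero polynomials of degree at most $3n-2$ are both nonzero.

\emph{The case $t'-t\le\frac32$.} There is $x\in X\cap(t'-2,t)$ with $u_{1,x}(t)\,u_{1,x}(t')\ne0$. Then \eqref{eq:cx} gives $c(t)=c_x=c(t')$.

\emph{The case $\frac32<t'-t<\frac52$.} There is $x\in X\cap(t'-3,t)$ with $u_{3,x}(t)\,u_{3,x}(t')\neq0$. We have $t<x+\frac32<t'$, so both $u_x^-$ and $u_x^+$ are nonzero in $L^2$. By the first case, $c$ is constant on the part of $E$ in each half of $(x,x+3)$. Hence
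\[
v_{3,x}=c(t)u_x^-+c(t')u_x^+.
\]
With $\delta=c(t')\overline{c(t)}-1$, the equality $|\widehat{v_{3,x}}|^2=|\widehat{u_{3,x}}|^2$ becomes
\[
\delta\,\widehat{u_x^+}\,\overline{\widehat{u_x^-}}+\overline\delta\,\widehat{u_x^-}\,\overline{\widehat{u_x^+}}=0.
\]
The two summands are Fourier transforms of functions supported in $[0,3]$ and $[-3,0]$, so each of them vanishes. The transforms $\widehat{u_x^\pm}$ are nonzero entire functions, and we conclude that $\delta=0$.

\emph{The case $\frac52\le t'-t\le11$.} One of the intervals
\[
I_2-I_1=(2,6),\qquad I_3-I_2=(3,8),\qquad I_3-I_1=(7,12)
\]
contains $t'-t$ at distance at least $\frac12$ from its endpoints. Call it $I_j-I_k$, and note that $k\in\{1,2\}$. The numbers $x$ with $t\in x+I_k$ and $t'\in x+I_j$ form an open interval of length at least $\frac12$. Hence there is $x\in X$ with $u_k(t)\,u_j(t')\ne0$. By \eqref{eq:cx}, $v_k=\gamma u_k$ with $|\gamma|=1$. Since $\widehat{u_k}$ is a nonzero entire function, \eqref{eq:gram} implies $v_j=\gamma u_j$. Therefore $c(t)=\gamma=c(t')$.
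\end{proof}

\section{Planar lattices}\label{sec:plane}

Translations by multiples of $L$ commute with all $T_\lambda$, $\lambda\in\Gamma$. We use them to replace a signal by band-limited interpolations of its values along the progressions $t+L\Z$. These interpolations are analytic, which removes the problem of gaps. They are handled by the classical theorem on sampling with derivatives \cite{JF}, in the following form.

\begin{lemma}\label{lem:sampling}
Let $G\in L^1(\R)$ be continuous, with $\widehat G$ supported in $[-1,1]$. If $G$ and $G'$ vanish on $\Z$, then $G=0$.
\end{lemma}

\begin{proof}
By Fourier inversion, all Fourier coefficients of the two functions
\[
\widehat G(\omega)+\widehat G(\omega-1),\qquad \omega\widehat G(\omega)+(\omega-1)\widehat G(\omega-1)
\]
on $[0,1]$ vanish. Hence $\widehat G(\omega)=\widehat G(\omega-1)=0$ on $[0,1]$.
\end{proof}

\begin{theorem}\label{thm:plane}
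Let $J\ge1$, and let $\Lambda\subset\R^2$ be a lattice with $J|\Lambda|\le1/960$. Then there are two windows in $\Sc(\R;\C^J)$ that are admissible for $\Lambda$.
\end{theorem}

\begin{proof}
We set
\[
n=4J,\qquad m=\Big\lfloor\frac1{20|\Lambda|}\Big\rfloor,\qquad L=\frac1{m|\Lambda|}.
\]
Then $m\ge48J=12n$ and $20\le L\le21$. Planar lattices of equal covolume are symplectically equivalent, so we may assume that $\Lambda$ is the lattice $\Gamma$ of \S\ref{sec:local}.

Choose $\phi\in\Sc(\R)$ such that $\widehat\phi$ is positive on $(-\frac12,\frac12)$ and zero elsewhere. For $f\in L^2(\R;\C^J)$, the sequence $(f(t+kL))_{k\in\Z}$ is square summable for almost all $t$. For these $t$ we define
\[
\Phi_t(s)=\sum_{k\in\Z}\phi(s-k)f(t+kL),\qquad s\in\R.
\]
The Fourier transform of $\Phi_t$ is $\widehat\phi(\omega)\sum_kf(t+kL)\e^{-2\pi\i k\omega}$. Hence $\Phi_t$ is analytic, square integrable together with its derivatives, and has spectrum in $[-\frac12,\frac12]$. Moreover, $\Phi_t$ determines the sequence $(f(t+kL))_k$, and
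\begin{equation}\label{eq:shift}
\Phi_{t+kL}(s)=\Phi_t(s+k),\qquad k\in\Z.
\end{equation}
We define $A:L^2(\R;\C^J)\to L^2(\R;\C^n)$ by
\[
Af(t)=\big(f(t),\,\Phi_t(0),\,\Phi_t'(0),\,\Phi_t''(0)\big),
\]
and take as windows
\[
g_1=A^*w_1,\qquad g_2=A^*w_2,
\]
with $w_1,w_2$ from Definition~\ref{def:w}. Each block of $A$ is a sum of translations by multiples of $L$ with rapidly decreasing coefficients. Thus $A$ is bounded, $g_1$ and $g_2$ are Schwartz functions, and $AT_\lambda=T_\lambda A$ for $\lambda\in\Gamma$. It follows that
\[
S_{g_i}f=S_{w_i}(Af)\quad\text{on }\Gamma.
\]
Since $\|Af\|\ge\|f\|$, the bound \eqref{eq:frame} follows from \eqref{eq:painless}.

Now let $f$ and $h$ have the same samples, and let $\Psi_t$ be the interpolations belonging to $h$. We apply Proposition~\ref{prop:local} to $F=Af$ and $H=Ah$. We enlarge $Z$ to an $L$-periodic null set off which $\Phi_t$ and $\Psi_t$ are defined. For $t,t'\notin Z$ with $|t-t'|\le11$, consider the matrix-valued functions
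\[
G_0=\Psi_{t'}\Psi_t^*-\Phi_{t'}\Phi_t^*,\qquad
G_1=\Psi_{t'}'\Psi_t^*-\Phi_{t'}'\Phi_t^*.
\]
Their entries are integrable and have spectrum in $[-1,1]$. By \eqref{eq:shift}, the values of $G_0,G_0',G_1,G_1'$ at an integer $k$ are sums of blocks of the matrix
\[
H(t'+kL)H(t+kL)^*-F(t'+kL)F(t+kL)^*=0.
\]
Lemma~\ref{lem:sampling} yields $G_0=G_1=0$.

We first take $t'=t$. If $\Phi_t=0$, then $\Psi_t=0$. Otherwise, on an interval without zeros of $\Phi_t$, the identity $G_0=0$ gives $\Psi_t=c\,\Phi_t$ with a smooth unimodular function $c$. There $G_1=c'\overline c\,\Phi_t\Phi_t^*$, so $c$ is constant. By analyticity,
\[
\Psi_t=\gamma(t)\Phi_t\quad\text{on }\R,\qquad|\gamma(t)|=1.
\]
The function $\gamma$ is defined on the set of $t\notin Z$ with $\Phi_t\neq0$, and it is $L$-periodic by~\eqref{eq:shift}.

For two points $t,t'$ of this set with $|t-t'|\le11$, the identity $G_0=0$ reads
\[
\big(\gamma(t')\overline{\gamma(t)}-1\big)\,\Phi_{t'}\Phi_t^*=0.
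\]
Both $\Phi_t$ and $\Phi_{t'}$ have only isolated zeros, so $\gamma(t)=\gamma(t')$. Modulo $L$, any two real numbers have distance at most $L/2<11$. Hence $\gamma$ is constant. Since the interpolations determine the sequences, $h=\gamma f$ almost everywhere.
\end{proof}

\begin{remark}
The four-window theorem of \cite{GLR} also links local phases through an analytic function and its derivative. There the analytic function is the Bargmann transform, and the four windows provide the local data by polarization at each lattice point. Here the local data come from Proposition~\ref{prop:local}.
\end{remark}

\section{Lattices in any dimension}\label{sec:general}

A lattice in $\R^{2d}$ need not be a product of planar ones. However, a small covolume guarantees a symplectic plane in which its planar covolume is small, and this is all that we need.

\begin{lemma}\label{lem:lattice}
Let $\kappa>0$, and let $\Lambda\subset\R^{2d}$ be a lattice with $|\Lambda|\le\kappa^d$. Then there are $\lambda_1,\lambda_2\in\Lambda$ with $0<\Omega(\lambda_1,\lambda_2)\le\kappa$.
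\end{lemma}

\begin{proof}
We assume that all positive values of $\Omega$ on $\Lambda\times\Lambda$ exceed $\kappa$, and prove $|\Lambda|>\kappa^d$ by induction. For $d=1$ the covolume is one of these values.

For $d>1$, let $\theta_*\ge\kappa$ be their infimum, and choose $\lambda_1,\lambda_2\in\Lambda$ with $0<\theta=\Omega(\lambda_1,\lambda_2)<2\theta_*$. The groups $\Omega(\Lambda,\lambda_1)$ and $\Omega(\Lambda,\lambda_2)$ contain $\theta$ and have no positive element below $\theta_*$. Both are therefore equal to $\theta\Z$. Consequently, for each $\lambda\in\Lambda$, the vector
\[
\lambda-\theta^{-1}\Omega(\lambda,\lambda_2)\lambda_1+\theta^{-1}\Omega(\lambda,\lambda_1)\lambda_2
\]
belongs to $\Lambda$. It is $\Omega$-orthogonal to $\lambda_1$ and $\lambda_2$. Thus $\Lambda=\Z\lambda_1\oplus\Z\lambda_2\oplus\Lambda'$ with a lattice $\Lambda'$ in the symplectic complement, and $|\Lambda|=\theta|\Lambda'|>\kappa^d$.
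\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge1$, and let $\Lambda\subset\R^{2d}$ be a lattice with $|\Lambda|\le3840^{-d}$. Then there are $g_1,g_2\in\Sc(\R^d)$ that retrieve phase on $\Lambda$ and generate a Gabor frame for $L^2(\R^d)$.
\end{theorem}

\begin{proof}
We write $\kappa=1/3840$ and argue by induction. The case $d=1$ is contained in Theorem~\ref{thm:plane}. Let $d>1$. By Lemma~\ref{lem:lattice}, there is a symplectic plane that intersects $\Lambda$ in a planar lattice $\Lambda_1$ of covolume $\theta\le\kappa$. We choose symplectic coordinates in which it is the $(q_1,p_1)$-plane. The projection of $\Lambda$ onto the remaining coordinates is then a lattice $\Lambda'\subset\R^{2d-2}$ of covolume $|\Lambda|/\theta$.

For $r=\lceil\kappa/\theta\rceil\le2\kappa/\theta$ we have $|\Lambda'|/r\le\kappa^{d-1}$. The induction hypothesis and Lemma~\ref{lem:sub} provide admissible windows $\eta_1,\ldots,\eta_J\in\Sc(\R^{d-1})$ for $\Lambda'$, where $J=2r$. Since $J\theta\le4\kappa=1/960$, Theorem~\ref{thm:plane} provides admissible windows $\psi_1,\psi_2\in\Sc(\R;\C^J)$ for $\Lambda_1$. With their components $\psi_{i,j}$ we define
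\[
g_i=\sum_{j=1}^J\psi_{i,j}\otimes\eta_j,\qquad i=1,2.
\]

For $f\in L^2(\R^d)$ and $\nu\in\Lambda'$ let $f_\nu\in L^2(\R;\C^J)$ be given by
\[
f_\nu(t)=\big(\langle f(t,\cdot),T_\nu\eta_j\rangle\big)_{j=1}^J.
\]
The points of $\Lambda$ that project to $\nu$ have the form $(\mu_\nu+\lambda,\nu)$ with a fixed $\mu_\nu\in\R^2$ and arbitrary $\lambda\in\Lambda_1$. By \eqref{eq:weyl},
\begin{equation}\label{eq:slice}
S_{g_i}f(\mu_\nu+\lambda,\nu)=S_{\psi_i}(T_{-\mu_\nu}f_\nu)(\lambda).
\end{equation}
If $a_1$ and $a'$ are the lower frame bounds for $\Lambda_1$ and $\Lambda'$, then the sum of all samples is at least $a_1\sum_\nu\|f_\nu\|^2\ge a_1a'\|f\|^2$. This proves \eqref{eq:frame}.

Now let $f$ and $h$ have the same samples. By \eqref{eq:slice}, $f_\nu\sim h_\nu$ for every $\nu\in\Lambda'$. For each $\xi\in L^2(\R)$, the functions
\[
\int_\R\overline{\xi(t)}f(t,\cdot)\,\d t\qquad\text{and}\qquad\int_\R\overline{\xi(t)}h(t,\cdot)\,\d t
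\]
therefore have the same spectrograms on $\Lambda'$ with respect to $\eta_1,\ldots,\eta_J$. Hence they agree up to a constant phase, and
\[
|\langle f,\xi\otimes\zeta\rangle|^2=|\langle h,\xi\otimes\zeta\rangle|^2,\qquad \xi\in L^2(\R),\quad\zeta\in L^2(\R^{d-1}).
\]
Polarization in $\xi$, and then in $\zeta$, gives
\[
\langle f,\varphi\rangle\overline{\langle f,\tilde\varphi\rangle}=\langle h,\varphi\rangle\overline{\langle h,\tilde\varphi\rangle}
\]
for all elementary tensors $\varphi,\tilde\varphi$. These span a dense subspace, so the operators $\langle\cdot,f\rangle f$ and $\langle\cdot,h\rangle h$ coincide. This means $f\sim h$.
\end{proof}

\begin{corollary}\label{cor:count}
For every lattice $\Lambda\subset\R^{2d}$, the least number $N(\Lambda)$ of scalar Schwartz windows that retrieve phase on $\Lambda$ satisfies \eqref{eq:count}. In particular, $N(\Lambda)=2$ whenever $|\Lambda|\le3840^{-d}$.
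\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:sub}, and $N(\Lambda)\ge2$ is Proposition~\ref{prop:one}.

For the remaining bound we use the density theorem: the shifts $T_\lambda g_i$, $\lambda\in\Lambda$, of $K$ windows can span a dense subspace of $L^2(\R^d)$ only if $K\ge|\Lambda|$. It holds because $L^2(\R^d)$ has dimension $|\Lambda|$ over the von Neumann algebra generated by these shifts, while a cyclic submodule has dimension at most one; see \cite{B,R}. We combine it with the complement argument of \cite{BCE}.

A family of at most $2\lceil|\Lambda|\rceil-2$ windows splits into two groups, each with fewer than $|\Lambda|$ members. Hence there are nonzero functions $f_1$ and $f_2$ that are orthogonal to all shifts of the first and of the second group, respectively. If they are linearly independent, then $f_1+f_2$ and $f_1-f_2$ are inequivalent and have the same samples. Otherwise $f_1$ has the same samples as the zero function.
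\end{proof}

\begin{remark}
The constants are not optimized, and we do not determine the least density at which two windows exist. For $d=1$, two windows exist for every lattice of density at least $960$ by Theorem~\ref{thm:plane}, and for no lattice of density below one by Corollary~\ref{cor:count}. Our windows depend on the lattice, and the argument does not decide whether two Gaussian or Hermite windows can serve the same purpose.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW}
R.~Alaifari and M.~Wellershoff, \emph{Phase retrieval from sampled Gabor transform magnitudes: counterexamples}, J. Fourier Anal. Appl. 28 (2022).

\bibitem{BCE}
R.~Balan, P.~Casazza, and D.~Edidin, \emph{On signal reconstruction without phase}, Appl. Comput. Harmon. Anal. 20 (2006), 345--356.

\bibitem{B}
B.~Bekka, \emph{Square integrable representations, von Neumann algebras and an application to Gabor analysis}, J. Fourier Anal. Appl. 10 (2004), 325--349.

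\bibitem{CLSZ}
T.~Chen, H.~Lu, W.~Sun, and Y.~Zhao, \emph{STFT phase retrieval with two window functions}, preprint.

\bibitem{CF}
T.~R. Crimmins and J.~R. Fienup, \emph{Uniqueness of phase retrieval for functions with sufficiently disconnected support}, J. Opt. Soc. Amer. 73 (1983), 218--221.

\bibitem{DGM}
I.~Daubechies, A.~Grossmann, and Y.~Meyer, \emph{Painless nonorthogonal expansions}, J. Math. Phys. 27 (1986), 1271--1283.

\bibitem{F}
G.~B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{GL22}
P.~Grohs and L.~Liehr, \emph{On foundational discretization barriers in STFT phase retrieval}, J. Fourier Anal. Appl. 28 (2022).

\bibitem{GL23}
P.~Grohs and L.~Liehr, \emph{Non-uniqueness theory in sampled STFT phase retrieval}, SIAM J. Math. Anal. 55 (2023).

\bibitem{GLR}
P.~Grohs, L.~Liehr, and M.~Rathmair, \emph{Multi-window STFT phase retrieval: lattice uniqueness}, J. Funct. Anal. 288 (2025).

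\bibitem{JF}
D.~L. Jagerman and L.~J. Fogel, \emph{Some general aspects of the sampling theorem}, IRE Trans. Inform. Theory 2 (1956), 139--146.

\bibitem{M}
J.~N. McDonald, \emph{Phase retrieval and magnitude retrieval of entire functions}, J. Fourier Anal. Appl. 10 (2004), 259--267.

\bibitem{R}
M.~A. Rieffel, \emph{Von Neumann algebras associated with pairs of lattices in Lie groups}, Math. Ann. 257 (1981), 403--418.

\end{thebibliography}

\end{document}
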